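\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,hyperref}

\newcommand{\Exts}{\mathcal{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\op}{\circ}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\subset}{\subseteq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Generic extensions by degeneration]{Generic extensions in
Lusztig's nilpotent varieties: a proof by degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Aizenbud and Lapid that the generic
extensions of two irreducible components of Lusztig's nilpotent varieties are
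dense in an irreducible component.
The homological dimension count is replaced by the rescaling of one matrix block.
The proof covers all quivers without loops, in any characteristic.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this note we give a short proof that the binary operation of Aizenbud and
Lapid \cite{AL} is well defined.
Recall that Lusztig's nilpotent varieties parameterize the nilpotent modules over
the preprojective algebra $\Pi$ of a finite quiver without loops, and that their
irreducible components realize the crystal $B(\infty)$ \cite{Lus, KS}.
For two components $C_1$ and $C_2$, consider the pairs
$(x_1,x_2)\in C_1\times C_2$ that minimize $\dim\Ext^1_\Pi(x_1,x_2)$, and let
$C_1*C_2$ be the closure of the set of all their extensions.
The main theorem of \cite{AL} (Theorem \ref{thm: main} below) asserts that
$C_1*C_2$ is again a component.
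Special cases go back to Lusztig \cite[\S12]{Lus}, when one factor is supported at
a single vertex, and to Baumann, Kamnitzer and Tingley \cite{BKT}, when the factors
come from a torsion pair.
The operation has since been used to describe socles of induced representations of
$p$-adic general linear groups \cite{LM25, LM26, Dro}.

The nilpotent varieties are equidimensional by Lusztig \cite{Lus}, and $C_1*C_2$ is
irreducible by Crawley-Boevey and Schr\"oer \cite{CBS}.
The content of the theorem is therefore a lower bound for $\dim C_1*C_2$.
We know of one earlier argument for this bound, the one published in \cite{AL},
which Kleinau adapted to symmetrizable Cartan types \cite[\S3.1]{Kle}.
(We do not treat that generalization.)
One shows that the dimensions of $\Hom_\Pi(x_1,x_2)$ and $\Hom_\Pi(x_2,x_1)$ are
constant on the minimizing pairs, and computes the rank of the vector bundle of
block triangular modules in terms of $\Hom$ and $\Ext^1$.
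One then moves this bundle by the opposite unipotent group and determines a special
fiber of the action map.
Finally, the three homological terms in the resulting estimate cancel by a formula
of Crawley-Boevey \cite[Lemma 1]{CB}.

We keep the triangular modules of \cite{CBS} and the unipotent group of \cite{AL},
but none of these computations.
Instead, we divide the upper right block of every extension by $t$ and let $t$ tend
to $0$.
Over each direct sum $x_1\oplus x_2$, the limit contains a space of the form
$W\oplus W^\perp$, where $W$ is a subspace of the upper right block and $W^\perp$ is
its annihilator in the lower left block.
The dimension of $W\oplus W^\perp$ does not depend on $W$, and this is the required
bound.
No $\Hom$ or $\Ext$ space, vector bundle or genericity assumption enters.
Accordingly, the bound is obtained at once for an arbitrary constructible set of
pairs (Proposition \ref{prop: bound}).
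The rescaling is an instance of the classical deformation to the normal cone
\cite[Chapter 5]{Ful}, although none of that theory is needed.

Notation is set up in \S\ref{sec: prep}.
In \S\ref{sec: ext} we state the theorem and reduce it to the dimension bound, which
is proved in \S\ref{sec: degen}.

The reduction uses the two background results of \cite{Lus} and \cite{CBS} mentioned
above, as does the proof in \cite{AL}.
Both follow quickly from \S\ref{sec: degen}, and we prove them in \S\ref{sec: compl}
to make the note self-contained.
A reader who is willing to quote them may skip that section.

\section{Preprojective algebras and nilpotent varieties} \label{sec: prep}

We work over an algebraically closed field $K$ of any characteristic.
The dimension of a constructible set is that of its Zariski closure.
Besides Chevalley's theorem on images of constructible sets, we use two basic
properties of dimension.
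\begin{enumerate}
\item[(D1)] If $X$ is a nonempty constructible set, then
$\dim(\overline X\setminus X)<\dim X$.
\item[(D2)] If a morphism maps a constructible set $D$ onto $T$, and all fibers of
$D\rightarrow T$ have dimension $n$, then $\dim D=\dim T+n$.
\end{enumerate}

Let $Q=(I,\Omega)$ be a finite quiver without loops, and let
$H=\Omega\sqcup\Omega^\op$ be the set of arrows of its double.
An arrow $h\in H$ goes from $h'$ to $h''$, and $h^\op$ is its reverse.
Put $\varepsilon(h)=1$ for $h\in\Omega$ and $\varepsilon(h)=-1$ for $h\in\Omega^\op$.
For a finite-dimensional $I$-graded vector space $V$ let
\[
E=\bigoplus_{h\in H}\Lin(V_{h'},V_{h''}),\qquad
\g=\bigoplus_{i\in I}\Lin(V_i,V_i),\qquad
G_V=\prod_{i\in I}\GL(V_i),
\]
where $\Lin$ denotes the space of linear maps.
We view the elements of $\g$, and the coordinates $x_h$ of any $x\in E$, as
endomorphisms of $V$.
Products and commutators of elements of $\g$ with elements of $E$ are taken
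coordinatewise. In particular, $G_V$ acts on $E$ by conjugation.
The symplectic form on $E$ and the moment map $\mu:E\rightarrow\g$ are
\[
\omega(x,y)=\sum_{h\in H}\varepsilon(h)\tr(x_hy_{h^\op}),\qquad
\mu(x)=\sum_{h\in\Omega}[x_h,x_{h^\op}].
\]

The points of $R_\Pi(V)=\mu^{-1}(0)$ are the structures on $V$ of a module over the
preprojective algebra $\Pi$.
Such a module $x$ is nilpotent if all sufficiently long products of the $x_h$ vanish.
This property is preserved by extensions.
The nilpotent modules form a closed subvariety $\Lambda(V)$ of $R_\Pi(V)$, and by
\cite[\S12]{Lus} (or \S\ref{sec: compl} below),
\begin{equation} \label{eq: pure}
\text{every irreducible component of $\Lambda(V)$ has dimension }
\delta(V):=\tfrac12\dim E.
\end{equation}

\section{Extensions} \label{sec: ext}

Let $V=V^1\oplus V^2$ be a direct sum of $I$-graded spaces, and put
\[
n=\delta(V)-\delta(V^1)-\delta(V^2).
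\]
For $T\subset R_\Pi(V^1)\times R_\Pi(V^2)$, let $\Exts(T)$ be the set of
$x\in R_\Pi(V)$ that fit in an exact sequence of $\Pi$-modules
\begin{equation} \label{eq: ses}
0\rightarrow x_2\rightarrow x\rightarrow x_1\rightarrow0,\qquad (x_1,x_2)\in T.
\end{equation}

Let $C_i$ be an irreducible component of $\Lambda(V^i)$, $i=1,2$, and let
$S\subset C_1\times C_2$ be the locus where $\dim\Ext^1_\Pi(x_1,x_2)$ is minimal.
By semicontinuity and \cite[Theorem 1.3(ii)]{CBS} (or \S\ref{sec: compl} below),
\begin{equation} \label{eq: irred}
\text{$S$ is open in $C_1\times C_2$ and $\Exts(S)$ is irreducible.}
\end{equation}
By definition, $C_1*C_2$ is the closure of $\Exts(S)$.

\begin{theorem}[{\cite[Theorem 3.1]{AL}}] \label{thm: main}
The set $C_1*C_2$ is an irreducible component of $\Lambda(V)$, and it is the closure
of $\Exts(S')$ for every nonempty open subset $S'$ of $S$.
\end{theorem}

We deduce the theorem from the following bound.
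For nilpotent modules it says, in view of \eqref{eq: pure}, that passing from $T$ to
$\Exts(T)$ never increases codimension.

\begin{proposition} \label{prop: bound}
Let $T$ be any nonempty constructible subset of $R_\Pi(V^1)\times R_\Pi(V^2)$.
Then $\Exts(T)$ is constructible and
\[
\dim\Exts(T)\ge\dim T+n.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Since $S'$ is open in $C_1\times C_2$, it has dimension $\delta(V^1)+\delta(V^2)$.
Hence $\dim\Exts(S')\ge\delta(V)=\dim\Lambda(V)$, and the three closed sets
\[
\overline{\Exts(S')}\subset C_1*C_2\subset\Lambda(V)
\]
have the same dimension.
The middle one is irreducible, so it equals the first and is a component of the last.
\end{proof}

\section{Degeneration} \label{sec: degen}

We turn to Proposition \ref{prop: bound}.
Writing endomorphisms of $V=V^1\oplus V^2$ as block matrices, we get
\[
E=E_0\oplus E_+\oplus E_-,\qquad \g=\g_0\oplus\g_+\oplus\g_-.
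\]
Here $0$ stands for the two diagonal blocks, $+$ for the block $V^2\rightarrow V^1$,
and $-$ for the block $V^1\rightarrow V^2$.
The trace of the product is a perfect pairing between $\Lin(A,B)$ and $\Lin(B,A)$.
Therefore it puts $\g_+$ and $\g_-$ in duality, and $\omega$ puts $E_+$ and $E_-$ in
duality. In particular,
\[
\dim E_+=\dim E_-=\tfrac12(\dim E-\dim E_0)=n.
\]

We identify a pair $(x_1,x_2)\in R_\Pi(V^1)\times R_\Pi(V^2)$ with
$s=x_1\oplus x_2\in E_0$. Let
\[
W_s=[\g_+,s]\subset E_+,
\]
and let $W_s^\perp\subset E_-$ be its annihilator with respect to $\omega$.

\begin{lemma} \label{lem: perp}
Let $y\in E_-$. Then $s+y$ is a $\Pi$-module if and only if $y\in W_s^\perp$.
\end{lemma}

\begin{proof}
We have $\mu(s)=0$, and the product of any two coordinates of $y$ is zero. Thus
$\mu(s+y)=\sum_{h\in H}\varepsilon(h)[s_h,y_{h^\op}]$, which lies in $\g_-$.
Its pairing with $u\in\g_+$ is
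\[
\tr\bigl(u\,\mu(s+y)\bigr)
=\sum_{h\in H}\varepsilon(h)\tr\bigl([u,s_h]\,y_{h^\op}\bigr)=\omega([u,s],y).
\]
Hence $\mu(s+y)=0$ exactly when $y$ annihilates $W_s$.
\end{proof}

Every sequence \eqref{eq: ses} splits as a sequence of graded vector spaces, so the
lemma gives
\begin{equation} \label{eq: Z}
\Exts(T)=G_V\cdot Z(T),\quad\text{where}\quad
Z(T)=\{s+y\mid s\in T,\ y\in W_s^\perp\}.
\end{equation}
If $T$ is constructible, then so are $Z(T)=(T+E_-)\cap R_\Pi(V)$ and $\Exts(T)$.

\begin{proof}[Proof of Proposition \ref{prop: bound}]
For $t\in K^\times$, let $\sigma_t$ be the automorphism of $E$ that divides the
$E_+$-component by $t$ and leaves the other two components unchanged. The set
\[
X=\{(t,\sigma_t(x))\mid t\in K^\times,\ x\in\Exts(T)\}\subset K\times E
\]
is the image of $K^\times\times\Exts(T)$ under an automorphism of $K^\times\times E$.
It is therefore constructible of dimension $\dim\Exts(T)+1$.

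Let $s\in T$, $y\in W_s^\perp$ and $u\in\g_+$. Since $u^2=0$ and $usu=0$, the
conjugate of $s+y$ by $1+tu\in G_V$ is
\[
(1+tu)(s+y)(1-tu)=\underbrace{s+t[u,y]}_{\in E_0}
+\underbrace{t[u,s]-t^2uyu}_{\in E_+}+\underbrace{y}_{\in E_-}.
\]
It belongs to $\Exts(T)$ by \eqref{eq: Z}. Applying $\sigma_t$, we find that
\[
\bigl(t,\ s+[u,s]+y+t([u,y]-uyu)\bigr)\in X\qquad\text{for all }t\ne0.
\]
The remaining point of this line, at $t=0$, lies in $\overline X\setminus X$.
Thus $\overline X\setminus X$ contains $\{0\}\times D$, where
\[
D=\bigcup_{s\in T}\bigl(s+(W_s\oplus W_s^\perp)\bigr).
\]
The set $D$ is constructible, being the image of $\g_+\times Z(T)$ under
$(u,s+y)\mapsto s+[u,s]+y$.
The projection to $E_0$ maps it onto $T$, and every fiber has dimension
$\dim W_s+\dim W_s^\perp=n$. By (D2) and (D1),
\[
\dim T+n=\dim D\le\dim X-1=\dim\Exts(T).\qedhere
\]
\end{proof}

\begin{remark}
Lemma \ref{lem: perp} is standard. It is the defining property of the moment map, and
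the same duality underlies Crawley-Boevey's formula \cite{CB} and the symmetry of
$\Ext^1_\Pi$ \cite[\S8]{GLS}.
To compare with \cite{AL}, note that the kernel of $u\mapsto[u,s]$ on $\g_+$ is
$\Hom_\Pi(x_2,x_1)$.
There this space is accounted for twice, once in the dimension of the triangular
locus and once as a fiber of the action map.
Here its dimension is never needed and may jump with $s$, since $W_s^\perp$ gains
whatever $W_s$ loses.
\end{remark}

\section{Irreducibility and purity} \label{sec: compl}

Finally, we prove the known facts \eqref{eq: irred} and \eqref{eq: pure}, following
the ideas of \cite{CBS} and \cite[\S12]{Lus} respectively.
Neither of them was used in \S\ref{sec: degen}.

\begin{lemma} \label{lem: irred}
Let $T\subset R_\Pi(V^1)\times R_\Pi(V^2)$ be irreducible and locally closed, and
suppose that $\dim W_s=r$ for all $s\in T$.
Then $\Exts(T)$ is irreducible and $\dim Z(T)=\dim T+n-r$.
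\end{lemma}

\begin{proof}
The linear maps $y\mapsto\mu(s+y)$ on $E_-$ have constant rank $r$, so their kernels
form a vector bundle $Z(T)$ of rank $n-r$ over $T$.
Thus $Z(T)$ is irreducible. Since $G_V$ is connected, so is $G_V\cdot Z(T)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq: irred}]
Two extensions $s+y$ and $s+y'$ are equivalent if and only if they are conjugate by
$1+v$ for some $v\in\g_-$, that is, $y'=y+[v,s]$.
Hence $\Ext^1_\Pi(x_1,x_2)=W_s^\perp/[\g_-,s]$ and
\[
\dim\Ext^1_\Pi(x_1,x_2)=n-\dim[\g_+,s]-\dim[\g_-,s].
\]
Each of the last two dimensions is the rank of a matrix depending linearly on $s$, so
it is maximal exactly on a dense open subset of $C_1\times C_2$.
Therefore $S$ is the intersection of these two open sets, and Lemma \ref{lem: irred}
applies to it.
\end{proof}

\begin{proof}[Proof of \eqref{eq: pure}]
We use induction on $\dim V$, the case $V=0$ being trivial.
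Let $V\ne0$ and $x\in\Lambda(V)$.
By nilpotency there is a vertex $i$ for which $U_i=\sum_{h''=i}x_h(V_{h'})$ is a
proper subspace of $V_i$.
Together with the $V_j$, $j\ne i$, it forms a submodule $x_2$, and the quotient $x_1$
is nonzero and supported at $i$.
As $Q$ has no loops, $x_2$ is generated by the $V_j$, $j\ne i$.
Hence $\Hom_\Pi(x_2,x_1)=0$, which is the open condition $\dim W_s=\dim\g_+$.

It follows that $\Lambda(V)$ is a finite union of sets $\Exts(T)$, where $V^1\ne0$ is
supported at one vertex and $T$ is the nonempty open set defined by this condition in
a component of $\Lambda(V^1)\times\Lambda(V^2)=\{0\}\times\Lambda(V^2)$.
By the induction hypothesis $\dim T+n=\delta(V)$.
Thus each $\Exts(T)$ is irreducible of dimension at least $\delta(V)$, by
Lemma \ref{lem: irred} and Proposition \ref{prop: bound}.
On the other hand, $T$ is stable under the connected group $G_{V^1}\times G_{V^2}$.
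So $Z(T)$ is stable under the stabilizer of $V^2$ in $G_V$, which has codimension
$\dim\g_+$. Consequently,
\[
\dim\Exts(T)\le\dim Z(T)+\dim\g_+=\dim T+n=\delta(V).
\]
Hence $\Lambda(V)$ is a finite union of irreducible sets of dimension $\delta(V)$.
\end{proof}

\end{document}
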